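\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LV}{\mathcal{A}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\meas}{\operatorname{meas}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conv}[thm]{Convention}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Arithmetic purity near Birch's range]{Arithmetic purity of strong approximation for complete intersections near Birch's range}
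\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\P^n$ be a smooth complete intersection of $c$ hypersurfaces of degree at most $d$ over a number field. We prove that $X$ satisfies arithmetic purity of strong approximation if $n\ge 2^{d+18}c^4d^6$, and already if $n\ge 2^{d+12}c^4d^2$ when the degrees are equal. The previous general bound was triply exponential. For hypersurfaces the new bound is within a factor $O(d)$ of Birch's range for weak approximation. The proof applies the circle method to rational curves of very large degree through a fixed point, with a condition on $n$ that is only logarithmic in their degree.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Arithmetic Purity for Strong Approximation}
A smooth variety $U$ over a number field $k$ satisfies \emph{strong approximation} if $U(k)$ is dense in $U(\A_k)$. No place is omitted in this paper. For proper varieties this is weak approximation, but it can be lost on passing to an open subset. Wittenberg \cite[Question 2.11]{Wit18} asked whether it survives the removal of a small subset.

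\begin{quest}
Suppose that a smooth variety $X$ satisfies strong approximation. Is the same true of $X\setminus Z$ for every closed $Z\subset X$ of codimension at least $2$?
\end{quest}

If all such $X\setminus Z$ satisfy strong approximation, $X$ is said to satisfy \emph{arithmetic purity of strong approximation}. Results of this kind, some of them off a place or with Brauer--Manin conditions, are known for affine spaces and toric varieties \cite{CX18,Wei21,WXZ26}, for many groups and homogeneous spaces \cite{CLX19,CH20}, and for quadrics \cite{BHB21}.

For smooth complete intersections of arbitrary degree, Zhang \cite[Theorems 6.4 and 6.5]{Zha26a} proved arithmetic purity under a triply exponential condition on the dimension, whose simplified form is
\[
\dim X\ge 2^{2^{2^{(\deg X)^2}}}.
\]
That paper has much smaller bounds for intersections of quadrics and for intersections of cubics, and we do not improve those. In \cite{Zha26b}, purity for smooth cubic hypersurfaces is reduced to weak approximation.

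Weak approximation is known in a far wider range. For a smooth hypersurface of degree $d$ in $\P^n$ it holds when $n\ge(d-1)2^d$, by Birch \cite{Bir62} and Skinner \cite{Ski97}. Over $\Q$, Diao and Wurzinger \cite{DW26} have recently proved the Hasse principle in $2^{d+1}-3$ variables. Our main result brings arithmetic purity to the same exponential order. For $d_1,\dots,d_c\ge2$ with maximum $d$, put
\[
N_{\AP}(d_1,\dots,d_c)=
\begin{cases}
2^{d+12}c^4d^2&\text{if } d_1=\dots=d_c,\\
2^{d+18}c^4d^6&\text{otherwise.}
\end{cases}
\]

\begin{thm}[Theorems \ref{smooth} and \ref{singular}]\label{main}
Let $X\subset\P^n_k$ be a complete intersection of type $(d_1,\dots,d_c)$ over a number field. Let $\sigma$ be the dimension of its singular locus, with $\sigma=-1$ if $X$ is smooth. If
\[
n-\sigma-1\ge N_{\AP}(d_1,\dots,d_c),
\]
then the smooth locus of $X$ satisfies arithmetic purity of strong approximation.
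\end{thm}

In terms of $D=\deg X$ alone, weak approximation is known for every smooth projective variety with $\dim X\ge(D-1)2^D-1$ \cite{BHB17,FM17}. For $D\ge100$ we obtain purity in this whole range, provided that $X$ is not a hypersurface in its span (Corollary \ref{degree}).

For hypersurfaces one would like purity throughout Birch's range. Theorem \ref{main} falls short of this by a factor $O(d)$. The order $d^22^d$ appears to be the limit of our method: curves of degree $e$ are defined by equations of total degree about $d^2e$ in about $ne$ variables, and Weyl differencing loses a factor $2^{d-1}$.

\subsection{Proof Strategy}
As in \cite{Zha26a,Zha26b}, we choose $x\in X(k)$ by weak approximation. We then move it along a rational curve in $X\setminus Z$ to repair the finitely many places where it is not integral.

The curves in \cite{Zha26a} are conics. Their existence over every $p$-adic field rests on Wooley's bound \cite{Woo98} for zeros of $p$-adic forms, and this is the source of the tower. We use curves whose degree $e$ is a multiple of $\prod_i d_i!$. Such curves exist over every completion of $k$, because a Galois-stable set of lines through $x$ can be smoothed.

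The difficulty is then global. The curves are cut out by about $e\sum_i d_i$ equations, and some linear combinations of these involve only $n+1$ variables. Since $e$ may be much larger than $n$, the theorems of \cite{Bir62,BHB17,FM17} do not apply. We instead carry out Weyl differencing over the ring $\O_k[t]$, where the denominator of a major arc is a polynomial whose degree can be traded against its height. This gives weak approximation for the curves under a condition on $n$ involving only $\log e$ (Theorem \ref{curves}).

\subsection{Earlier Methods}
The passage from rational curves to strong approximation is Zhang's connecting lemma \cite[Lemma 6.1]{Zha26a}, in the one-point form of \cite[Lemma 3.1]{Zha26b}. Smoothing conjugate curves over local fields is due to Koll\'ar \cite{Kol99}. Browning and Vishe \cite{BV17} applied the circle method over $\mathbb F_q(t)$ to rational curves of arbitrary degree.

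Our analytic argument adapts four known devices to $\O_k[t]$. Denominators are obtained as minors, following Birch and Skinner. Forms of higher degree are removed by shifting along a denominator, following Browning and Heath-Brown \cite{BHB17}. The shifts have unequal lengths and are dilated, following Browning and Prendiville \cite{BP17} and Diao and Wurzinger \cite{DW26}. Finally, we bound the measure of the set of large values by comparing two of its points, as in Rydin Myerson's repulsion principle \cite{RM18}.

\subsection{The Organization of the Paper}
Section 2 describes free curves through a general point, and Section 3 constructs them over local fields. Section 4 contains the exponential sum estimates. Section 5 deduces weak approximation for the curves, and Section 6 proves Theorem \ref{main}.

\section{Free Curves through a Point}

In this section, we write down equations for the curves through a point and record the properties of a general point.

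\begin{conv}
In Sections 2--5, $X\subset\P^n_k$ is a smooth complete intersection defined by forms $F_1,\dots,F_c$ of degrees $d_i\ge2$. We put
\[
d=\max_i d_i,\qquad S=\sum_i d_i,\qquad \Delta=\prod_i d_i!,\qquad n'=n-4c,
\]
and assume $n>2S^3+1$. We write $P_e=H^0(\P^1,\O(e))$ for the space of polynomials in $t$ of degree at most $e$.
\end{conv}

\begin{defn}
A \emph{curve of degree $e\ge1$} is a tuple $f\in P_e^{n+1}$ with $F_i(f)=0$ for all $i$. It is \emph{free} if
\[
J_f:P_{e-1}^{n+1}\longrightarrow\bigoplus_iP_{d_ie-1},\qquad h\longmapsto(\nabla F_i(f)\cdot h)_i
\]
is surjective. Let $\M$ be the scheme of free curves of degree $e$.
\end{defn}

\begin{lem}\label{free}
(i) A curve $f$ is free if and only if it has no base point on $\P^1$ and $f^*T_X$ is globally generated. In particular, composing a free curve with a finite map $\P^1\to\P^1$ gives a free curve.

(ii) The scheme $\M$ is smooth and equidimensional. The evaluation map $\M\times\P^1\to X$ is smooth, and so is $f\mapsto f(0)$.
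\end{lem}

\begin{proof}
If $J_f$ is surjective, so is the underlying map of sheaves $\O(e)^{n+1}\to\bigoplus\O(d_ie)$. As $\nabla F_i(0)=0$, there is then no base point. Whenever $f$ has no base point, this map of sheaves is surjective, and its kernel $\mathcal E$ is an extension of $f^*T_X$ by $\O$. Hence
\[
\operatorname{coker}J_f=H^1(\mathcal E(-1))=H^1(f^*T_X(-1)),
\]
which gives (i). For free $f$ we have $H^1(\mathcal E)=0$, so the equations of $\M$ have independent differentials at $f$. The tangent space $H^0(\mathcal E)$ generates $\mathcal E$, and so maps onto each $T_{f(t)}X$. This gives (ii).
\end{proof}

Let $\M_x\subset\M$ be the fiber of $f\mapsto f(0)$ over $x\in X$. For a vector $\x$ representing $x$, expand
\[
F_i(u\x+y)=\sum_{j=1}^{d_i}u^{d_i-j}F_{ij}(y),\qquad \deg F_{ij}=j.
\]
Let $\Psi_{ij}$ be the symmetric $j$-linear form with $\Psi_{ij}(y,\dots,y)=j!F_{ij}(y)$. The common kernel $T_x$ of the linear forms $F_{i1}$ has dimension $n_1=n+1-c$. For $2\le j\le d$, let $D_j\subset T_x^{j-1}$ be the locus of $(h_1,\dots,h_{j-1})$ at which the linear forms
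\[
\Psi_{ij}(h_1,\dots,h_{j-1},\cdot)|_{T_x}\qquad(d_i\ge j)
\]
are linearly dependent.

\begin{lem}\label{general}
Fix $e$ and a closed subset $Z\subset X$ of codimension at least $2$. There is a dense open $X^\circ\subset X\setminus Z$ such that every geometric point $x$ of $X^\circ$ has the following properties.

(i) Every line on $X$ through $x$ is free.

(ii) The curves meeting $Z$ form a nowhere dense closed subset of $\M_x$.

(iii) Each $D_j$ has codimension at least $n'$ in $T_x^{j-1}$.
\end{lem}

\begin{proof}
Part (i) is standard in characteristic zero \cite[II.3.10--3.11]{Kol96}. By Lemma \ref{free}, the preimage of $Z$ in $\M\times\P^1$ has codimension at least $2$. Its projection to $\M$ is closed of codimension at least $1$, and (ii) follows on taking a general fiber.

For (iii), let $b$ be the number of $i$ with $d_i\ge j$, and let $\widehat X$ be the affine cone over $X$. Regard $F_{ij}$ as a form in both $\x$ and $y$, and consider
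\[
W=\Big\{([\beta],\x,y)\in\P^{b-1}\times\widehat X\times\mathbb A^{n+1}:\ \sum_i\beta_i\nabla_yF_{ij}=0\Big\}.
\]
It is stable under $(\beta_i,\x,y)\mapsto(\lambda^{-d_i}\beta_i,\lambda\x,\lambda y)$. Letting $\lambda\to0$, we see that every component meets $\{\x=y=0\}$. On $y=\x$ the equation reads $\sum_i\beta_i\binom{d_i-1}{j-1}\nabla F_i(\x)=0$, which forces $\x=0$ because $X$ is smooth. Therefore $\dim W\le(b-1)+(n+1)$, and the fiber $W_\x$ over a general $\x$ has dimension at most $2c-1$.

Fix such an $\x$. Let $\widetilde D\subset\P^{b-1}\times T_x^{j-1}$ be the locus where $\sum_i\beta_i\Psi_{ij}(h_1,\dots,h_{j-1},\cdot)$ vanishes on $T_x$. Every component meets $\{h=0\}$, by scaling. Impose the $(j-2)n_1$ equations $h_1=\dots=h_{j-1}$, and $c$ further equations making this linear form vanish identically. They all hold on $\{h=0\}$, and they cut out a subset of $W_\x$. Thus
\[
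\dim D_j\le\dim\widetilde D\le(j-2)n_1+3c-1,
\]
so $D_j$ has codimension at least $n+2-4c$.
\end{proof}

For $x\in X(k)$, let $V$ be the $k$-vector space of pairs $\xi=(u,y)$, where $u$ is a scalar and
\[
y=y_1t+\dots+y_et^e\in P_e^{n+1},\qquad y_1\in T_x.
\]
We identify $\xi$ with $f=u\x+y$. Put $\Phi_{ij}(\xi)=\sum_{a\le j}u^{j-a}F_{ia}(y)$. For $2\le l\le d_ie$, let $G_{il}(\xi)$ be the coefficient of $t^l$ in $\Phi_{ij}(\xi)$, where $j=\min(l,d_i)$. This is a form of degree $j$ on $V$, and
\[
F_i(f)=\sum_{l=2}^{d_ie}u^{d_i-\deg G_{il}}\,G_{il}(\xi)\,t^l.
\]

\begin{lem}\label{nonsing}
The scheme $\M_x$ is an open subset of the zero locus of the $G_{il}$, and their differentials are independent along $\M_x$.
\end{lem}

\begin{proof}
The first assertion holds because $u\ne0$ on $\M_x$. The variation $f+\varepsilon th$ changes $(F_i(f))_i$ by $\varepsilon tJ_f(h)$ to first order. If $f$ is free, every element of $\bigoplus t^2P_{d_ie-2}$ arises in this way, and the corresponding $h$ has $h(0)\in T_x$.
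\end{proof}

\section{Free Curves over Local Fields}

In this section, we construct local points of $\M_x$ by two explicit smoothings. We fix $x\in X^\circ(k)$ and assume that $\Delta$ divides $e$.

\begin{lem}\label{local}
For every place $v$, the set $\M_x(k_v)$ is nonempty.
\end{lem}

\begin{proof}
A line $\x+ty$ lies on $X$ when all $F_{ij}(y)$ vanish. It is free exactly when the $S$ gradients $\nabla F_{ij}(y)$ are independent. By Lemma \ref{general}(i), the $F_{ij}$ therefore define a complete intersection of degree $\Delta$ in $\P^n$ which is smooth away from $x$. A general linear section of dimension zero misses $x$ and is \'etale over $k$. It is thus isomorphic to $\operatorname{Spec}k[t]/(g)$, with $g$ monic and separable of degree $\Delta$. We obtain $y^0\in P_{\Delta-1}^{n+1}$ such that $g$ divides every $F_{ij}(y^0)$ and the gradients $\nabla F_{ij}(y^0)$ are independent at every root of $g$.

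For $y\in P_{\Delta-1}^{n+1}$, expand $F_{ij}(y)=\sum_{a<j}c_{ija}(y)g^a$ with $c_{ija}(y)\in P_{\Delta-1}$. Then
\[
F_i(g\x+\varepsilon y)=\sum_{l=1}^{d_i}\varepsilon^lg^{d_i-l}E_{il}(\varepsilon,y),
\qquad E_{il}=\sum_{a\ge0}\varepsilon^ac_{i,l+a,a}.
\]
Since $E_{il}(0,y)$ is the residue of $F_{il}(y)$ modulo $g$, the map $E=(E_{il})$ vanishes at $(0,y^0)$ and has surjective differential in $y$ there. By the implicit function theorem over $k_v$, the same holds at some $(\varepsilon,y)$ with $\varepsilon\ne0$. So $f=g\x+\varepsilon y$ is a free curve of degree $\Delta$ with $f(\infty)=x$. Compose it with $t\mapsto t^{-e/\Delta}$.
\end{proof}

At almost all places we also need to steer the curve. For this we use the theorem of Ax and Kochen.

\begin{thm}[\cite{AK65}; see also \cite{Gre69}]\label{AK}
Fix $k$ and degrees $\delta_1,\dots,\delta_s$. For all but finitely many places $v$, any forms of these degrees over $k_v$ in more than $\sum\delta_i^2$ variables have a nontrivial common zero.
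\end{thm}

Apply this to the list made of two copies of $1,2,\dots,d_i$ for each $i$. Let $\Sigma_0$ consist of the exceptional places and the archimedean ones. It depends only on $k$ and the $d_i$, and not on $x$.

\begin{lem}\label{steer}
Let $v\notin\Sigma_0$, and let $\Omega\subset X(k_v)$ be nonempty and open. Some $f\in\M_x(k_v)$ has $f(\infty)\in\Omega$.
\end{lem}

\begin{proof}
Choose $\x'$ representing a point of $\Omega\cap X^\circ(k_v)$ other than $x$. By Theorem \ref{AK}, a complement of $\langle\x,\x'\rangle$ contains a vector $y^0\ne0$ such that the lines $\x+ty^0$ and $y^0+t\x'$ lie on $X$. Both lines meet $X^\circ$, so both are free.

Put $f=\x+ty+\varepsilon t^2w$. For $1\le l\le2d_i$, the coefficient of $t^l$ in $F_i(f)$ is divisible by $\varepsilon^{\max(0,l-d_i)}$. Call the quotient $E_{il}(\varepsilon,y,w)$. At $\varepsilon=0$ these quotients are the coefficients of $t,\dots,t^{d_i}$ in $F_i(\x+ty)$ and in $F_i(y+tw)$. They vanish at $(y,w)=(y^0,\x')$. Their differential there is block triangular, and its diagonal blocks are the surjective maps $J$ of the two lines.

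The implicit function theorem now gives a solution with $\varepsilon\ne0$, with $w$ close to $\x'$, and with surjective differential in $(y,w)$. This is a free conic with $f(0)=x$ and $f(\infty)\in\Omega$. Compose it with $t\mapsto t^{e/2}$.
\end{proof}

\section{Weyl Differencing with Polynomial Denominators}

In this section, we show that a large value of the exponential sum attached to the $G_{il}$ forces its frequencies to have a small denominator in $\O_k[t]$.

\begin{conv}
In Sections 4 and 5, $x\in X^\circ(k)$, and $e\ge132cd^5$ is a multiple of $4$. After changing coordinates and scaling the equations, $\x=(1,0,\dots,0)$, $T_x=k^{n_1}\times0$, and the $F_i$ have coefficients in $\O=\O_k$. We identify $V=k^N$ and put $\kappa=[k:\Q]$.
\end{conv}

\subsection{The Exponential Sum}
Fix a $\Z$-basis of $\O$. The \emph{height} $|\cdot|$ of an element, vector or polynomial over $\O$ is the largest absolute value of its integer coordinates. The torus $\T=\operatorname{Hom}(\O,\R/\Z)$ is an $\O$-module, and we give it Haar measure $1$. For $\gamma\in\T$, let $\|\gamma\|$ be the largest distance from $0$ of its values on the basis. For tuples we take the maximum. Then $\|q\gamma\|\ll|q|\,\|\gamma\|$ for $q\in\O$.

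Fix a smooth compactly supported function $w\ge0$ on $(k\otimes\R)^N$. Fix also the indicator function $\phi$ of a coset of a subgroup of finite index in $\O^N$. Let $R$ be the number of forms $G_{il}$, and write $\psi(s)=\exp(2\pi\sqrt{-1}\,s)$. For $\alpha=(\alpha_{il})\in\T^R$ and $B,Y\ge1$, put
\[
E(\alpha)=B^{-\kappa N}\sum_{\xi\in\O^N}w(\xi/B)\phi(\xi)\,\psi\Big(\sum_{i,l}\alpha_{il}(G_{il}(\xi))\Big),
\]
\[
\LV=\{\alpha\in\T^R:|E(\alpha)|\ge Y^{-\kappa n'/2^{d-1}}\}.
\]
Implied constants may depend on $k,X,x,e,w,\phi$, but on nothing else.

For $2\le j\le d_i$, let $\alpha_i^j:\O[t]\to\T$ be the $\O$-linear map sending $t^l$ to $\alpha_{il}$ if $\deg G_{il}=j$, and every other power of $t$ to $0$. The part of degree $j$ of the phase is the value at $1\in\O$ of $\sum_i\alpha_i^j(\Phi_{ij}(\xi))$. If $j<d_i$, then $\alpha_i^j$ sees only the coefficient of $t^j$.

\begin{defn}
A nonzero $p\in t\O[t]$ is an \emph{$(m,Q)$-denominator} of $\alpha_i^j$ if $\deg p\le m$, $|p|\le Q$, and
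\[
\|\alpha_i^j(t^lp)\|\le QB^{-j}\qquad(0\le l\le je-m).
\]
\end{defn}

In that case every nonzero multiple $pg$ is an $(m+\deg g,O(Q|g|))$-denominator.

\subsection{The Differencing Lemma}
For an integer $r\ge0$, write $r^+=\max(r,1)$. With a sufficiently large constant $C_0$, put
\[
z=C_0Y^{2^{j-d}/r^+},\qquad H=H_j=z^{4c}.
\]
For fixed $r$ we then have
\begin{equation}\label{prodH}
\prod_{j=2}^dH_j\ll Y^{8c/r^+}.
\end{equation}

\begin{lem}\label{weyl}
Let $\alpha\in\LV$, $2\le j\le d$ and $r\ge0$. Let $p\in t\O[t]$ be nonzero, with $\deg p\le m$ and $|p|\le Q$. Let $I$ be a set of $b\ge1$ indices $i$ with $d_i\ge j$. Assume that
\begin{enumerate}
\item[(a)] $p$ is an $(m,Q)$-denominator of every $\alpha_i^{j'}$ with $j'>j$;
\item[(b)] every $\alpha_i^j$ with $i\notin I$ vanishes on $t^{j-1}p\,\O[t]$;
\item[(c)] $m':=m+j-1+4br\le e/2$ and $QH\le B$.
\end{enumerate}
Let $M\le B^{j-1}/(QH)$ belong to $\{1,2,4,\dots\}$, and let $L\subset[0,je-m']$ be an interval of length at most $e/2$. Then there is a nonzero $g\in\O[t]$ with $\deg g\le4br$ and $|g|\le H$ such that
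\[
\|M\alpha_i^j(t^{l+j-1}pg)\|\le H/B\qquad(i\in I,\ l\in L\cap\Z).
\]
\end{lem}

\begin{proof}
Implied constants in this proof do not depend on $C_0$.

\smallskip\noindent\textit{Step 1: The shifts.}
For $1\le\nu\le j-1$, put $\epsilon_\nu=2^{(\nu+1-j)/2}$ and $r_\nu=\lfloor\epsilon_\nu r\rfloor$. Then $\sum\epsilon_\nu<7/2$ and $r_*:=\sum r_\nu\le4r$. Let $\K_\nu\subset\O[t]$ consist of the polynomials of degree at most $r_\nu$ and height at most $z^{\epsilon_\nu}$. Since $r_\nu+1\ge\epsilon_\nu r^+$,
\[
\#\K_\nu\ge\tau^{2^\nu},\qquad\text{where }\tau=z^{\kappa r^+/2^{j-1}}.
\]
Factor $M=M_1\cdots M_{j-1}$ into powers of two with $M_1Qz^{\epsilon_1}\le2B$ and $M_\nu z^{\epsilon_\nu}\le2B$. For $h_\nu\in\K_\nu^{n_1}$ we shall shift the variable $y$ by
\[
v_1=M_1t^{a_1}p\,h_1,\qquad v_\nu=M_\nu t^{1+a_\nu}h_\nu\quad(\nu\ge2),
\]
where $0\le a_1\le e-m-r_1$ and $0\le a_\nu\le e-1-r_\nu$. These shifts lie in $\O^N$ and have height $O(B)$. As $a=\sum a_\nu$ varies, the intervals
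\begin{equation}\label{window}
[a,\ a+e-1-(b-1)r_*]
\end{equation}
slide in unit steps across $[0,je-m']$. They have length at least $e/2$, so we may fix the $a_\nu$ such that \eqref{window} contains $L\cap\Z$.

\smallskip\noindent\textit{Step 2: Differencing.}
The function $\phi$ is an average of additive characters multiplied by constants of modulus $1$. We may therefore replace it by a linear term in the phase without decreasing $|E(\alpha)|$. Let $A_0$ be the absolute value of the resulting normalized sum. Let $A_\nu(h_1,\dots,h_\nu)$ be the same quantity after the summand $s(\xi)$ has been replaced by $s(\xi+v)\overline{s(\xi)}$ for $v=v_1,\dots,v_\nu$ in turn. Then $A_\nu\ll1$, and van der Corput's inequality gives
\begin{equation}\label{vdc}
A_{\nu-1}^2\ll(\#\K_\nu)^{-n_1}\sum_{h_\nu}A_\nu.
\end{equation}

Write $v_1=ph$, so that $\deg h\le e-m$ and $|h|\ll B/Q$. For $j'>j$, the difference $\Phi_{ij'}(\xi+v_1)-\Phi_{ij'}(\xi)$ is $p$ times a polynomial in the integer coordinates of $\xi$. In that polynomial, a monomial of degree $j'-s$ has a coefficient in $\O[t]$ of degree at most $j'e-m$ and height $O(B^s/Q)$. By (a), the corresponding coefficient of the differenced phase is $O(B^{s-j'})$ modulo $1$. Hence the parts of degree greater than $j$ can be absorbed into a smooth weight in $\xi/B$, with bounded support and bounded derivatives of each order.

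After $j-1$ differences, the parts of degree less than $j$ are constant and the part of degree $j$ is affine linear. Let $\mathbf e_1,\dots,\mathbf e_{n_1}$ be the standard basis of $T_x$, and recall that $\Phi_{ij}(0,y)=F_{ij}(y)$. The linear coefficient in the direction $t^{1+l}\mathbf e_s$, for $0\le l<e$, is
\[
\lambda_{ls}=M\sum_{i\in I}\alpha_i^j\big(t^{a+l+j-1}p\,\Psi_{ij}(h_1,\dots,h_{j-1},\mathbf e_s)\big)\in\T,
\]
by (b). Poisson summation gives
\begin{equation}\label{poisson}
A_{j-1}\ll\big(1+B\max_{l,s}\|\lambda_{ls}\|\big)^{-\kappa en'}.
\end{equation}

\smallskip\noindent\textit{Step 3: A nondegenerate shift.}
We claim that $A_{j-1}(h)\ge\tau^{-2^{j-1}n'}$ for some $h=(h_1,\dots,h_{j-1})$ outside $D_j(k(t))$. Suppose not. Let $\gamma_\nu$ be the codimension of the fiber of $D_j$ over $(h_1,\dots,h_\nu)$, computed over $k(t)$, with $\gamma_\nu=\infty$ for an empty fiber. We prove by descending induction that
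\begin{equation}\label{tree}
A_\nu\ll\tau^{-2^\nu\min(\gamma_\nu,n')}.
\end{equation}
For $\nu=j-1$ this follows from our supposition.

Given $h_1,\dots,h_{\nu-1}$ and an integer $\gamma<\gamma_{\nu-1}$, the $h_\nu$ with $\gamma_\nu=\gamma$ lie on a variety of bounded degree and codimension at least $\gamma_{\nu-1}-\gamma$. Over any field, a variety of dimension $s$ and bounded degree has $O((\#\K)^s)$ points with coordinates in a given finite set $\K$. These $h_\nu$ therefore make up a proportion $O(\tau^{-2^\nu(\gamma_{\nu-1}-\gamma)})$ of $\K_\nu^{n_1}$. So the right side of \eqref{vdc} is $O(\tau^{-2^\nu\min(\gamma_{\nu-1},n')})$, which completes the induction.

By Lemma \ref{general}(iii), $\gamma_0\ge n'$. Thus \eqref{tree} gives $A_0\ll\tau^{-n'}$. For large $C_0$ this contradicts $\alpha\in\LV$, and the claim follows.

\smallskip\noindent\textit{Step 4: The denominator.}
Take $h$ as in the claim. Since $\tau^{2^{j-1}}\le z^{\kappa e}$, the bound \eqref{poisson} gives $\|\lambda_{ls}\|\ll z/B$ for all $l,s$. The matrix $(\Psi_{ij}(h,\mathbf e_s))_{i\in I,\,s\le n_1}$ has rank $b$. Its entries have degree at most $r_*$ and height $O(z^{7/2})$. Let $g$ be a nonzero $b\times b$ minor, so that $\deg g\le4br$ and $|g|\ll z^{7b/2}$.

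The cofactors have degree at most $(b-1)r_*$. By Cramer's rule, for $l$ in \eqref{window} and $i\in I$, the element $M\alpha_i^j(t^{l+j-1}pg)$ is an $\O$-linear combination of the $\lambda_{l's}$ with coefficients of height $O(z^{7(b-1)/2})$. The required bounds follow when $C_0$ is large.
\end{proof}

\subsection{Improving the Precision}
Lemma \ref{weyl} has precision about $B^{-1}$, whereas a denominator needs precision about $B^{-j}$. We gain the difference by varying $M$. For constant denominators this costs very little.

\begin{lem}\label{chain}
Let $\gamma$ be a tuple in $\T$, and let $K,M_0\ge1$. Suppose that for every power of two $M\le M_0$ there is a nonzero $q_M\in\O$ with $|q_M|\le K$ and $\|Mq_M\gamma\|\le\eta$. If $K^2\eta$ is less than a suitable positive constant, then some nonzero $q\in\O$ satisfies
\[
|q|\ll K^2,\qquad\|q\gamma\|\ll K\eta/M_0.
\]
\end{lem}

\begin{proof}
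Lift $q_1\gamma$ to a tuple $\theta$ in $\operatorname{Hom}(\O,\R)$ of size at most $\eta$. Then $Mq_M\theta=\zeta_M+O(K\eta)$, where $\zeta_M$ is a tuple in $\operatorname{Hom}(\O,\Z)$ and $\zeta_1=0$. The integral tuple $q_M\zeta_{2M}-2q_{2M}\zeta_M$ is $O(K^2\eta)$, so it vanishes. By induction every $\zeta_M$ vanishes. Take $q=q_1q_M$ for the largest $M$.
\end{proof}

For polynomial denominators we use a cruder argument.

\begin{lem}\label{product}
In Lemma \ref{weyl}, assume (a) and (b), and replace (c) by
\[
m'':=m+j-1+32d^2br\le e/4.
\]
Unless $B\ll QH^{16d^2}$, there is $g\in\O[t]$ of degree at most $32d^2br$ and height $O(H^{8d^2})$ such that $t^{j-1}pg$ is an $(m'',O(QH^{9d^2}))$-denominator of every $\alpha_i^{j'}$ with $j'\ge j$.
\end{lem}

\begin{proof}
Put $\gamma_l=(\alpha_i^j(t^{l+j-1}p))_{i\in I}$ for $0\le l\le L_0:=je-m-j+1$. A polynomial $g=\sum g_st^s$ acts by $(g\gamma)_l=\sum g_s\gamma_{l+s}$.

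Fix $M$ as in Lemma \ref{weyl}. Apply that lemma to the intervals $[ue/4,(u+2)e/4]\cap[0,je-m']$ for $0\le u<4j$, and let $g_M$ be the product of the polynomials obtained. Then $\deg g_M\le16dbr\le e/4$. Since consecutive intervals overlap in length $e/4$,
\begin{equation}\label{allwindows}
|g_M|\ll H^{4d},\qquad\|M(g_M\gamma)_l\|\ll H^{4d}/B\quad(0\le l\le L_0-16dbr).
\end{equation}

Choose powers of two $1=M_1\le\dots\le M_{2d}$ with consecutive ratios at most $2B^{1/2}$, where $M_{2d}$ is the largest one allowed. Put $\pi_u=g_{M_1}\cdots g_{M_u}$. We claim that
\[
M_u\|(\pi_u\gamma)_l\|\ll H^{4du}/B\qquad(0\le l\le L_0-16dbru).
\]
For $u=1$ this is \eqref{allwindows}. The claim for $u-1$ gives $M_u\|(\pi_u\gamma)_l\|\ll H^{8d^2}B^{-1/2}$, and we may assume that this is less than $1/2$. Then $M_u\|(\pi_u\gamma)_l\|=\|M_u(\pi_u\gamma)_l\|$, and \eqref{allwindows} gives the claim for $u$.

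Take $g=\pi_{2d}$. As $M_{2d}\gg B^{j-1}/(QH)$, this settles $\alpha_i^j$ for $i\in I$. The remaining cases follow from (a) and (b).
\end{proof}

\begin{prop}\label{denominator}
Let $\alpha\in\LV$, and let $r\ge0$ satisfy $33cd^2r\le e/4$. Unless $B\ll Y^{128cd^2/r^+}$, the $\alpha_i^j$ have a common $(m,Q)$-denominator $p$ with $Q\ll Y^{72cd^2/r^+}$. If $r\ge1$, we may take $m=33cd^2r$. If $r=0$, we may take $m=1$, so that $p=qt$ with $q\in\O$.
\end{prop}

\begin{proof}
Let $r\ge1$. Start with $p=t^d$, whose multiples are killed by every $\alpha_i^j$ with $j<d_i$. Apply Lemma \ref{product} to the distinct degrees $j$ among the $d_i$ in decreasing order, with $I=\{i:d_i=j\}$. The final value of $m$ is at most $d+c(d-1)+32cd^2r\le33cd^2r$.

Let $r=0$. Start with $p=t$, and apply Lemma \ref{product} to $j=d,d-1,\dots,2$, with $I=\{i:d_i\ge j\}$. From $p=qt$ it produces $qgt^j$ with $g\in\O$. Since $\alpha_i^j(t^l)=0$ for $l<j$, we may continue with $qgt$ and $m=1$.

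In both cases the exponents follow from \eqref{prodH}.
\end{proof}

When the degrees are equal, the forms $G_{il}$ with $l<d$ admit a better estimate.

\begin{lem}\label{polar}
Suppose that all $d_i$ equal $d$, and let $\alpha\in\LV$. Unless $B\ll Y^{96c}$, there is a nonzero $q\in\O$ with
\[
|q|\ll Y^{96c},\qquad\|q\alpha_{il}\|\ll Y^{96c}B^{-l}\quad(2\le l<d).
\]
\end{lem}

\begin{proof}
Proposition \ref{denominator} with $r=d^3$ gives a common $(m,O(Y^{72c/d}))$-denominator $t^ag_0$, where $a\ge1$, $g_0(0)\ne0$ and $m=33cd^5\le e/4$. For $j=d-1,\dots,1$ we construct $q\ne0$ and $Q$ with
\begin{equation}\label{ind}
|q|\le Q,\qquad\|q\alpha_{il}\|\le QB^{-\min(l,d)}\quad(j<l\le e/2).
\end{equation}
To begin, apply Lemma \ref{weyl} in degree $d$ with $p=t$, $r=0$ and $L=[0,e/2]$, for every $M$. Lemma \ref{chain} then gives \eqref{ind} for $j=d-1$, with $Q\ll H_d^3$.

Assume \eqref{ind} for some $j\ge2$, and put $p=tqg_0$. This is an $(m,O(QY^{72c/d}))$-denominator of every $\alpha_i^{j'}$ with $j'>j$. For $j'<d$ this follows from \eqref{ind}. For $j'=d$, consider $t^lp$. If $l+1\ge a$, it is a multiple of $t^ag_0$. Otherwise it has degree less than $m$, and \eqref{ind} applies.

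Now use Lemma \ref{weyl} in degree $j$ with $r=0$, $L=\{0\}$ and $I=\{1,\dots,c\}$. We have $\alpha_i^j(t^{j-1}p)=qg_0(0)\alpha_{ij}$. Lemma \ref{chain}, applied to this tuple, gives \eqref{ind} for $j-1$, with $Q$ replaced by $O(QY^{72c/d}H_j^3)$.

By \eqref{prodH}, the final $Q$ is $O(Y^{96c})$. Every size condition used above holds unless $B\ll Y^{96c}$.
\end{proof}

\section{Weak Approximation for Free Curves}

In this section, we bound the measure of $\LV$ one coordinate at a time and then complete the circle method. Put
\[
\Lambda=\begin{cases}384c^2&\text{if } d_1=\dots=d_c,\\ 20000c^2d^4&\text{otherwise,}\end{cases}
\qquad
\rho_{il}=\max\big(0,\min(l-d_i,\ d_ie-l,\ e/2)\big).
\]
Let $\mathfrak M_j(Q)$ be the set of $\beta\in\T$ with $\|q\beta\|\le QB^{-j}$ for some nonzero $q\in\O$ of height at most $Q$. Multiplication by $q$ preserves the measure on $\T$, so
\begin{equation}\label{arcs}
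\meas\mathfrak M_j(Q)\ll(Q^2B^{-j})^\kappa.
\end{equation}

\begin{lem}\label{repulsion}
Fix $(i,l)$ and put $\mu=\Lambda/(\rho_{il}+1)$. Let $\alpha,\alpha'\in\LV$ satisfy $\alpha_{il'}=\alpha'_{il'}$ for all $l'<l$. Unless $B\ll Y^\mu$,
\[
\beta:=\alpha_{il}-\alpha'_{il}\in\mathfrak M_{\deg G_{il}}(O(Y^\mu)).
\]
\end{lem}

\begin{proof}
Write $\rho=\rho_{il}$. If $l\ge d_i$ and $g$ has degree at most $l$ and leading coefficient $q$, the hypothesis gives
\begin{equation}\label{lead}
(\alpha-\alpha')_i^{d_i}(t^{l-\deg g}g)=q\beta.
\end{equation}

\smallskip\noindent\textit{Case 1: Unequal degrees.}
Take $r=\lfloor\rho/(66cd^2)\rfloor$, so that $r^+\ge(\rho+1)/(132cd^2)$. Let $p,p'$ be the $(m,Q)$-denominators of $\alpha,\alpha'$ given by Proposition \ref{denominator}. Then $Q^2\ll Y^\mu$, since $144\cdot132<20000$.

If $r=0$, write $p=qt$ and $p'=q't$. Then $\|qq'\beta\|\ll Q^2B^{-\deg G_{il}}$. If $r\ge1$, then $pp'$ is a $(2m,O(Q^2))$-denominator for both $\alpha$ and $\alpha'$, and $2m\le l\le d_ie-2m$. Apply \eqref{lead} to $pp'$.

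\smallskip\noindent\textit{Case 2: Equal degrees.}
For $l<d$, multiply the two elements of $\O$ given by Lemma \ref{polar}. For $l\ge d$, take $r=\lfloor\rho/(8c)\rfloor$. Then $r^+\ge(\rho+1)/(16c)$, so $H=H_d$ satisfies $H^6\ll Y^\mu$.

For each power of two $M\le B^{d-1}/H$, apply Lemma \ref{weyl} to $\alpha$ and to $\alpha'$, with $j=d$, $p=t$ and $L=[l-d-\rho,l-d]$. We obtain $g,g'$ with $\deg gg'\le\rho$. By \eqref{lead}, the leading coefficient $q_M$ of $gg'$ satisfies
\[
|q_M|\ll H^2,\qquad\|Mq_M\beta\|\ll H^2/B.
\]
Unless $B\ll H^6$, Lemma \ref{chain} gives $\beta\in\mathfrak M_d(O(H^5))$.
\end{proof}

\begin{prop}\label{measure}
Put $\mathcal D=\sum_{i,l}\deg G_{il}$ and $\Gamma=2c\Lambda(d^2+3d+2\log e)$. Then
\[
\meas\LV\ll Y^{\kappa\Gamma}B^{-\kappa\mathcal D}.
\]
\end{prop}

\begin{proof}
Call $(i,l)$ \emph{exceptional} if the alternative $B\ll Y^\mu$ of Lemma \ref{repulsion} holds. This depends only on $B$ and $Y$. Order the coordinates by increasing $l$, and apply Fubini's theorem to the successive projections of the compact set $\LV$. By Lemma \ref{repulsion} and \eqref{arcs}, a nonexceptional coordinate contributes a factor $O((Y^{2\mu}B^{-\deg G_{il}})^\kappa)$. An exceptional one contributes at most $1\le(B^dB^{-\deg G_{il}})^\kappa$.

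Fix $i$. The indices with $l<d_i$, the other indices with $\rho_{il}<e/2$, and those with $\rho_{il}=e/2$ give
\[
\sum_l\frac1{\rho_{il}+1}\le(d-2)+2(1+\log e)+2d.
\]
So the product of the factors $Y^{2\mu}$ is at most $Y^{2\Lambda(3d+2\log e)}$.

Let $\rho$ be the largest $\rho_{il}$ among the exceptional coordinates, if there are any. There are at most $2d(\rho+1)$ of them, and $B\ll Y^{\Lambda/(\rho+1)}$. So the product of the factors $B^d$ is $O(Y^{2d^2\Lambda})$. Now take the product over $i$.
\end{proof}

\begin{thm}\label{curves}
Let $x\in X^\circ(k)$, let $e\ge132cd^5$ be a multiple of $4$, and suppose that
\begin{equation}\label{hyp}
n-4c>2^dc\Lambda(d^2+3d+2\log e).
\end{equation}
Let $\xi_v\in\M_x(k_v)$ be given for every place $v$, and let $\Sigma$ be a finite set of places. Then some $\xi\in\M_x(k)$ is arbitrarily close to $\xi_v$ in $\P(V)(k_v)$ for all $v\in\Sigma$.
\end{thm}

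\begin{proof}
We may assume that $\Sigma$ contains the archimedean places. Scale $\xi_v$ into $\O_v^N$ for every finite $v$. Let $\phi_v$ be the indicator function of a small ball around $\xi_v$ for finite $v\in\Sigma$, and of $\O_v^N$ for $v\notin\Sigma$. Take $\phi=\prod\phi_v$. Take $w$ supported near $(\xi_v)_{v\mid\infty}$ and positive there. The integral $\int_{\T^R}E$ is a weighted count of common zeros of the $G_{il}$ with the required approximation property. These zeros lie in $\M_x$, because $\M_x$ is open in the zero locus and stable under scaling. It is therefore enough to show that the integral is positive for large $B$.

\smallskip\noindent\textit{Step 1: Small values.}
By \eqref{hyp}, $\vartheta:=2^{d-1}\Gamma/n'<1$. Proposition \ref{measure} says that $\meas\{|E|\ge\delta\}\ll\delta^{-\vartheta}B^{-\kappa\mathcal D}$ for $0<\delta\le1$. As $E\ll1$, dyadic summation gives
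\begin{equation}\label{tight}
B^{\kappa\mathcal D}\int_{\T^R}|E|\ll1,\qquad
B^{\kappa\mathcal D}\int_{|E|<\delta}|E|\ll\delta^{1-\vartheta}.
\end{equation}

\smallskip\noindent\textit{Step 2: Large values.}
For a positive integer $K$, let $\mathfrak N(K)$ consist of the points $\alpha_{il}=a_{il}+B^{-\deg G_{il}}\theta_{il}$, where $a\in\T^R$ is killed by $K!$ and $\theta\in\operatorname{Hom}(\O,\R)^R$ has size at most $K$. Fix $\delta$. By Proposition \ref{denominator} with $r=0$, there is $K$ such that $\{|E|\ge\delta\}\subset\mathfrak N(K)$ for all large $B$.

For fixed $K$ and large $B$, the pieces of $\mathfrak N(K)$ belonging to distinct $a$ are disjoint. Splitting $\xi$ into residue classes and passing to Riemann sums shows that $E(\alpha)\to A(a)J(\theta)$ uniformly on $\mathfrak N(K)$ as $B\to\infty$. Here, with $G=(G_{il})$,
\[
A(a)=\int_{\widehat\O^N}\phi(\xi)\psi(a\cdot G(\xi))\,d\xi,\qquad
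J(\theta)=\int_{(k\otimes\R)^N}w(\xi)\psi(\theta\cdot G(\xi))\,d\xi.
\]
The first bound in \eqref{tight} now shows that $\sum_a|A(a)|$, taken over all torsion points, and $\int|J|$ are finite. The second then gives
\[
\lim_{B\to\infty}B^{\kappa\mathcal D}\int_{\T^R}E=\sum_aA(a)\int J(\theta)\,d\theta.
\]

\smallskip\noindent\textit{Step 3: Positivity.}
The measure $G_*(w\,d\xi)$ has integrable Fourier transform $J$. So it has a continuous density, whose value at $0$ is $\int J$. By Lemma \ref{nonsing}, $G$ is a submersion at a zero where $w>0$. Hence this measure dominates a positive multiple of Lebesgue measure near $0$, and $\int J>0$.

By the Chinese remainder theorem, $\sum_aA(a)$ is an absolutely convergent product over the finite places. Its factor at $v$ is the value at $0$ of the continuous density of $G_*(\phi_v\,d\xi)$. Each factor is positive by the same argument, so the product is positive.
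\end{proof}

\section{Arithmetic Purity}

In this section, we prove Theorem \ref{main}, beginning with the smooth case. We need weak approximation for $X$ itself.

\begin{thm}[{\cite[Corollary 1.2 and the rest of \S1.2]{FM17}}]\label{FM}
Let $X\subset\P^n_k$ be a smooth complete intersection whose degrees have sum $S$ and maximum $d$. If $n\ge S^22^{d-1}$, then $X$ satisfies the Hasse principle and weak approximation.
\end{thm}

\begin{thm}\label{smooth}
Let $X\subset\P^n_k$ be a smooth complete intersection of type $(d_1,\dots,d_c)$ with $n\ge N_{\AP}(d_1,\dots,d_c)$. Then $X\setminus Z$ satisfies strong approximation for every closed $Z\subset X$ of codimension at least $2$.
\end{thm}

\begin{proof}
Take $e=132cd^5\Delta$. Then $\log e\le3cd^2$, so $d^2+3d+2\log e\le\frac{17}2cd^2$. Since $384\cdot\frac{17}2=3264$ and $20000\cdot\frac{17}2=170000$, the hypothesis on $n$ implies \eqref{hyp}. It also implies $n>2S^3+1$ and $n\ge S^22^{d-1}$.

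Put $U=X\setminus Z$, and let $X^\circ$ be as in Lemma \ref{general}. Consider a nonempty basic open set
\[
W=\prod_{v\in\Sigma}W_v\times\prod_{v\notin\Sigma}\U(\O_v)\subset U(\A_k),
\]
where $\U$ is an integral model of $U$ and $\Sigma\supset\Sigma_0$ is finite.

\smallskip\noindent\textit{(AP1) The point.}
Theorem \ref{FM} gives $x\in X^\circ(k)$ lying in $W_v$ for all $v\in\Sigma$. The set $\Sigma'=\{v\notin\Sigma:x\notin\U(\O_v)\}$ is finite.

\smallskip\noindent\textit{(AP2) The local curves.}
For $v\in\Sigma'$, Lemma \ref{steer} gives $f_v\in\M_x(k_v)$ with $f_v(\infty)\in\U(\O_v)$. At every other place choose $f_v\in\M_x(k_v)$ by Lemma \ref{local}. Fix $v_0\in\Sigma$. As $\M_x$ is smooth, Lemma \ref{general}(ii) allows us to perturb $f_{v_0}$ so that it misses $Z$.

\smallskip\noindent\textit{(AP3) The global curve.}
The conditions imposed at $\Sigma'\cup\{v_0\}$ are open and invariant under scaling. So Theorem \ref{curves} gives a $k$-morphism $f:\P^1\to U$ with $f(0)=x$ and $f(\infty)\in\U(\O_v)$ for all $v\in\Sigma'$.

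\smallskip\noindent\textit{(AP4) Conclusion.}
The map $f:\P^1(\A_k)\to U(\A_k)$ is continuous. The open set $f^{-1}(W)$ contains the adelic point equal to $\infty$ at $\Sigma'$ and to $0$ elsewhere. By weak approximation on $\P^1$, it contains some $s\in\P^1(k)$. Then $f(s)\in U(k)\cap W$.
\end{proof}

\begin{thm}\label{singular}
Let $X\subset\P^n_k$ be a complete intersection of type $(d_1,\dots,d_c)$ whose singular locus has dimension $\sigma$, with $n-\sigma-1\ge N_{\AP}(d_1,\dots,d_c)$. Let $Z\subset X$ be a closed subset of codimension at least $2$ containing the singular locus. Then $U=X\setminus Z$ satisfies strong approximation.
\end{thm}

\begin{proof}
Call a linear subspace $\Pi\subset\P^n$ of dimension $n-\sigma-1$ \emph{good} if $X\cap\Pi$ is a smooth complete intersection of the same type, in which $Z\cap\Pi$ has codimension at least $2$. By Bertini's theorem, the good subspaces form a dense open subset of the Grassmannian.

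Take $W$ as in the previous proof. A subspace meeting $X$ transversally at a point of $W_v$ still meets $W_v$ after a small perturbation. So weak approximation on the Grassmannian gives a good $\Pi$ over $k$ meeting $W_v$ for every $v\in\Sigma$. Since $\Sigma\supset\Sigma_0$, the variety $X\cap\Pi$ has points at all other places too. Theorem \ref{FM} gives $x\in(U\cap\Pi)(k)$ lying in $W_v$ for $v\in\Sigma$. Define $\Sigma'$ as before.

The subspaces through $x$ also form a Grassmannian, and it contains the good subspace $\Pi$. The same approximation gives a good $\Pi'$ over $k$, passing through $x$ and meeting $\U(\O_v)$ for every $v\in\Sigma'$. Then $(U\cap\Pi')(\A_k)$ meets $W$. Apply Theorem \ref{smooth} to $X\cap\Pi'$.
\end{proof}

\begin{cor}\label{degree}
Let $X$ be a smooth geometrically integral projective variety of degree $D\ge100$ over a number field, which is not a hypersurface in its linear span. If $\dim X\ge(D-1)2^D-1$, then $X$ satisfies arithmetic purity of strong approximation.
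\end{cor}

\begin{proof}
Under this bound, $X$ is a complete intersection in its span $\P^n$; see \cite[\S1]{BHB17} and \cite[\S1.2]{FM17}. Here $c\ge2$, so $D\ge2^{c-1}d\ge\max(2d,cd)$. Therefore
\[
N_{\AP}(d_1,\dots,d_c)\le2^{D/2+16}D^6\le(D-1)2^D\le n,
\]
and Theorem \ref{smooth} applies.
\end{proof}

\begin{thebibliography}{WXZ26}
\bibitem[AK65]{AK65} J. Ax and S. Kochen, Diophantine problems over local fields I, \emph{Amer. J. Math.} 87 (1965), 605--630.
\bibitem[Bir62]{Bir62} B. J. Birch, Forms in many variables, \emph{Proc. Roy. Soc. London Ser. A} 265 (1962), 245--263.
\bibitem[BHB17]{BHB17} T. D. Browning and D. R. Heath-Brown, Forms in many variables and differing degrees, \emph{J. Eur. Math. Soc.} 19 (2017), 357--394.
\bibitem[BHB21]{BHB21} T. D. Browning and D. R. Heath-Brown, The geometric sieve for quadrics, \emph{Forum Math.} 33 (2021), 147--165.
\bibitem[BP17]{BP17} T. D. Browning and S. M. Prendiville, Improvements in Birch's theorem on forms in many variables, \emph{J. Reine Angew. Math.} 731 (2017), 203--234.
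\bibitem[BV17]{BV17} T. D. Browning and P. Vishe, Rational curves on smooth hypersurfaces of low degree, \emph{Algebra Number Theory} 11 (2017), 1657--1675.
\bibitem[CH20]{CH20} Y. Cao and Z. Huang, Arithmetic purity of strong approximation for semi-simple simply connected groups, \emph{Compos. Math.} 156 (2020).
\bibitem[CLX19]{CLX19} Y. Cao, Y. Liang and F. Xu, Arithmetic purity of strong approximation for homogeneous spaces, \emph{J. Math. Pures Appl.} 132 (2019).
\bibitem[CX18]{CX18} Y. Cao and F. Xu, Strong approximation with Brauer--Manin obstruction for toric varieties, \emph{Ann. Inst. Fourier} 68 (2018).
\bibitem[DW26]{DW26} Y. Diao and L. Wurzinger, Forms and polynomial covers in many variables, arXiv:2611.33114.
\bibitem[FM17]{FM17} C. Frei and M. Madritsch, Forms of differing degrees over number fields, \emph{Mathematika} 63 (2017), 92--123.
\bibitem[Gre69]{Gre69} M. J. Greenberg, \emph{Lectures on Forms in Many Variables}, Benjamin, 1969.
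\bibitem[Kol96]{Kol96} J. Koll\'ar, \emph{Rational Curves on Algebraic Varieties}, Springer, 1996.
\bibitem[Kol99]{Kol99} J. Koll\'ar, Rationally connected varieties over local fields, \emph{Ann. of Math.} 150 (1999), 357--367.
\bibitem[RM18]{RM18} S. L. Rydin Myerson, Quadratic forms and systems of forms in many variables, \emph{Invent. Math.} 213 (2018), 205--235.
\bibitem[Ski97]{Ski97} C. M. Skinner, Forms over number fields and weak approximation, \emph{Compos. Math.} 106 (1997), 11--29.
\bibitem[Wei21]{Wei21} D. Wei, Strong approximation for a toric variety, \emph{Acta Math. Sin. (Engl. Ser.)} 37 (2021).
\bibitem[WXZ26]{WXZ26} D. Wei, F. Xu and Y. Zhu, Arithmetic purity of strong approximation for toric varieties with constant global sections, arXiv:2608.28204.
\bibitem[Wit18]{Wit18} O. Wittenberg, Rational points and zero-cycles on rationally connected varieties over number fields, in \emph{Algebraic Geometry: Salt Lake City 2015}, Proc. Sympos. Pure Math. 97.2, 2018.
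\bibitem[Woo98]{Woo98} T. D. Wooley, On the local solubility of Diophantine systems, \emph{Compos. Math.} 111 (1998), 149--165.
\bibitem[Zha26a]{Zha26a} C. Zhang, Arithmetic purity of strong approximation for complete intersections of large dimension, arXiv:2608.27027.
\bibitem[Zha26b]{Zha26b} C. Zhang, Arithmetic purity of strong approximation for certain del Pezzo varieties, arXiv:2612.19883.
\end{thebibliography}

\end{document}
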